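\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sg}{\operatorname{Sg}}
\newcommand{\HMF}{\operatorname{HMF}}
\newcommand{\DMF}{\operatorname{DMF}}
\newcommand{\LHZ}{\operatorname{LHZ}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Matrix factorizations and singularity categories via syzygies}
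\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Polishchuk and Vaintrob
which identifies the derived category of matrix factorizations on a smooth stack
with the singularity category of the zero locus of the potential.
The proof uses neither vanishing theorems nor duality. In particular, the
stack need not have finite cohomological dimension.
\end{abstract}

\section*{Introduction}

Eisenbud \cite{Eisen} discovered that minimal free resolutions over a hypersurface
in a regular local ring are eventually $2$-periodic, the periodic part being given by
a matrix factorization. Buchweitz \cite{Buch} and Orlov \cite[Thm.\ 3.9]{Orlov}
turned this into an equivalence between the homotopy category of matrix
factorizations of a function $W$ on a smooth affine scheme $X$ and the singularity
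category $D_{\Sg}(X_0)$ of the hypersurface $X_0=W^{-1}(0)$.

Polishchuk and Vaintrob \cite[Thm.\ 3.14]{PV} extended this equivalence to the case
when $W$ is a section of a line bundle $L$ on a smooth stack $X$ which has the
resolution property and finite cohomological dimension. Here the homotopy category
is replaced by its quotient $\DMF(X,W)$ by the locally contractible objects, and
the equivalence is induced by the functor $\fC$ sending a matrix factorization
$\bar E$ to the cokernel of $\de_1:E_1\to E_0$. The goal of this paper is to give a
simpler proof of their theorem. The assumption on the cohomological dimension turns
out to be unnecessary (see Theorem \ref{main-thm}).

The hard part of the theorem is to lift morphisms from $D_{\Sg}(X_0)$ to matrix
factorizations. The two proofs closest to ours, the original one and that of Orlov
for schemes \cite[Thms.\ 3.4, 3.5]{Orlov-na}, do this in three stages. First, a
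morphism, given as a fraction, is freed of its denominator by means of a vanishing
theorem for Ext-groups. This is where finite cohomological dimension is used.
Next, the resulting Ext-class is realized by a map out of a high syzygy. Finally,
one has to get back from the syzygy to the original object. In \cite{PV} this is
done by induction on the length of the resolution, and in \cite{Orlov-na} by lifting
the resolution to an exact sequence of matrix factorizations. Both proofs also rely
on the theory of maximal Cohen--Macaulay sheaves in the Gorenstein setting.

Other approaches go through auxiliary categories. Efimov and Positselski \cite{EP},
developing an idea of Lin and Pomerleano \cite{LP}, construct an inverse functor with
values in coherent factorizations, which they then have to compare with locally free
ones. Burke and Walker \cite{BW} treat projective schemes by computing morphisms as
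hypercohomology. Blanc, Robalo, To\"en and Vezzosi \cite{BRTV} obtain a dg-version
using derived geometry.

Our proof replaces the three stages above with a single diagram
\eqref{main-diagram}. It rests on two observations. The first is that the
denominator can be ignored. Indeed, it is enough to lift a morphism
$D\to\fC(\bar E)$ up to an isomorphism of its source, so we may take it to be a chain
map from a complex of vector bundles $P$ to the periodic resolution of $\fC(\bar E)$.
The second is that there is no need to get back from the syzygy. The $2n$-th syzygy of
the periodic resolution, twisted by $L^n$, is the sheaf $\fC(\bar E)$ itself. So the
chain map yields a map of sheaves with the original target, and for large $n$ its
source has projective dimension at most $1$ on $X$. Such a map lifts to matrix
factorizations in one step.

The remaining ingredients are known, and we include their proofs. The reduction of
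the theorem to a lifting property is \cite[Lem.\ 3.15]{PV}, and the argument for
faithfulness in it goes back to Rickard \cite{Rickard}. The lifting of maps of
sheaves is the base of the induction in \cite{PV} (see also
\cite[Lem.\ 3.1]{Orlov-na}). The statements of Section \ref{mf-sec} are also found,
for smooth $X$, in \cite{PV}. Passing to syzygies is a classical way to study
singularity categories of rings (see \cite{Buch,KV}), and chain maps between periodic
complexes were used in the affine case by Bergh and Jorgensen \cite{BJ}.

The paper is organized as follows. In Section \ref{mf-sec} we recall the
definitions, check that $\fC$ is exact and find its kernel. In Section
\ref{equiv-sec} we prove the lifting property and deduce the equivalence. In Section
\ref{sing-sec}, which is not needed for the main theorem, we explain what the same
proof gives when $X$ is not smooth.

\medskip

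{\it Notations and conventions}.
As in \cite{PV}, a stack means a Noetherian semi-separated algebraic stack over a
field $k$, and vector bundles have finite rank. A stack $Y$ has the {\it resolution
property} if each coherent sheaf on $Y$ is a quotient of a vector bundle. We realize
$D^b(Y)$ as the derived category of bounded above complexes of coherent sheaves with
bounded cohomology. We set $D_{\Sg}(Y)=D^b(Y)/\Per(Y)$, where $\Per(Y)$ is the thick
subcategory of perfect complexes. For a complex $P$ we denote by $\sigma_{\le m}P$ the
quotient complex obtained by discarding the terms of degree $>m$.

Apart from flat descent and the calculus of fractions for Verdier quotients, we use
only the following standard facts, in which $\pd$ stands for projective dimension.
\begin{itemize}
\item[(F1)] If $Y$ has the resolution property, then every bounded above complex of
coherent sheaves on $Y$ receives a quasi-isomorphism from a bounded above complex of
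vector bundles \cite[Tag 05T7]{Stacks}.
\item[(F2)] A finitely generated module over a Noetherian ring is perfect if and only
if it has finite projective dimension. Over a smooth $k$-algebra this always holds.
\item[(F3)] For an exact sequence of modules $0\to M'\to M\to M''\to 0$ one has
$\pd M'\le\max(\pd M,\ \pd M''-1)$.
\end{itemize}

\section{Matrix factorizations and periodic resolutions}
\label{mf-sec}

Throughout the paper $X$ is a stack, $L$ is a line bundle on $X$, and
$W\in H^0(X,L)$ is a non-zero-divisor, which means that $W:\OO_X\to L$ is injective.
We identify sheaves on the zero locus $X_0$ of $W$ with sheaves on $X$ killed by $W$.
We fix a smooth surjection $U=\Spec(A)\to X$ together with a trivialization of
$L|_U$. For a coherent sheaf $\MM$ on $X$ or on $X_0$ we denote by $\pd_A\MM$ the
projective dimension of $\MM|_U$ as an $A$-module.

\begin{defi}
A {\it matrix factorization} $\bar E$ of $W$ is a diagram of vector bundles on $X$
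$$E_1\xrightarrow{\de_1}E_0\xrightarrow{\de_0}E_1\ot L$$
with $\de_0\de_1=W$ and $\de_1\de_0=W$ (a map and its twists by powers of $L$ are
denoted by the same letter). A {\it closed morphism} $g:\bar E\to\bar F$ is a pair of
maps $g_i:E_i\to F_i$ commuting with $\de_0$ and $\de_1$. It is {\it null-homotopic} if
$$g_0=\de_1h_0+h_1\de_0\quad\text{and}\quad g_1=h_0\de_1+\de_0h_1$$
for some $h_0:E_0\to F_1$ and $h_1:E_1\ot L\to F_0$. We call $\bar E$
{\it contractible} if $\id_{\bar E}$ is null-homotopic.
\end{defi}

Closed morphisms modulo null-homotopic ones form the homotopy category $\HMF(X,W)$.
It is triangulated in the usual way: $\bar E[1]$ has the components
$E[1]_0=E_1\ot L$, $E[1]_1=E_0$ and the differential $-\de$, and $\Cone(g)$ is defined
as for complexes. Let $\LHZ(X,W)$ be the full subcategory of objects that become
contractible on some smooth covering of $X$. It is thick by Lemma \ref{ker-lem} below,
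and the {\it derived category of matrix factorizations} is
$$\DMF(X,W)=\HMF(X,W)/\LHZ(X,W).$$

Restricting $\de_0$ and $\de_1$ to $X_0$ we get a complex of vector bundles
$\com(\bar E)$ with the terms
$$\com(\bar E)^{2j}=(E_0\ot L^j)|_{X_0},\qquad
\com(\bar E)^{2j-1}=(E_1\ot L^j)|_{X_0}.$$
This complex is exact. Indeed, the maps $\de_i$ are injective because $W$ is, so on $U$
the equality $\de_ix=Wy=\de_i\de_{1-i}y$ forces $x=\de_{1-i}y$. Therefore,
$$R(\bar E):=\sigma_{\le0}\com(\bar E)\quad\text{is a resolution of}\quad
\fC(\bar E):=\coker(\de_1).$$
It is functorial with respect to closed morphisms, and we use it to identify
$\fC(\bar E)$ with $R(\bar E)$ in $D_{\Sg}(X_0)$.

\begin{lem}\label{exact-lem}
The construction $\fC$ gives an exact functor $\HMF(X,W)\to D_{\Sg}(X_0)$.
\end{lem}

\begin{proof}
Set $R^+(\bar E)=\sigma_{\le1}\com(\bar E)$. The kernel of the projection
$p:R^+(\bar E)\to R(\bar E)$ is a shifted vector bundle, so $p$ is invertible in
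$D_{\Sg}(X_0)$. For a closed morphism $g:\bar E\to\bar F$ consider the chain map
$g^+=R(g)\circ p:R^+(\bar E)\to R(\bar F)$. A null-homotopy of $g$ induces one of
$g^+$, so the functor is well defined on $\HMF(X,W)$.

Since $\com$ commutes with shifts and cones, we have equalities of complexes
$$R(\bar E[1])=R^+(\bar E)[1],\qquad R(\Cone(g))=\Cone(g^+).$$
By the first of them, $p[1]$ is a natural isomorphism $R(\bar E[1])\to R(\bar E)[1]$ in
$D_{\Sg}(X_0)$. By the second, $(p,\id,\id)$ is an isomorphism from the standard
triangle of $g^+$ to the image of the standard triangle of $g$.
\end{proof}

\begin{lem}\label{ker-lem}
One has $\ker(\fC)=\LHZ(X,W)$.
\end{lem}

\begin{proof}
A relation $\de_1h_0+h_1\de_0=\id$ makes the identity of $\fC(\bar E)$ factor through
the vector bundle $(E_1\ot L)|_{X_0}$. So if $\bar E$ is locally contractible, then
$\fC(\bar E)$ is locally free, and hence perfect.

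Conversely, assume that $\fC(\bar E)$ is perfect. We will show that $\bar E|_U$ is
contractible, so let us view $E_0$ and $E_1$ as projective $A$-modules. Set
$M=\coker(\de_1)$ and $M'=\coker(\de_0)$. The exactness of $\com(\bar E)$ gives exact
sequences of $A/(W)$-modules
$$0\to M\xrightarrow{\de_0}E_1/WE_1\to M'\to0,\qquad
0\to M'\xrightarrow{\de_1}E_0/WE_0\to M\to0.$$
Thus, both $M$ and $M'$ occur as arbitrarily high syzygies of $M$ over $A/(W)$. By
(F2), they are projective over $A/(W)$, so the first sequence admits a retraction
$E_1/WE_1\to M$. Lift it to an $A$-linear map $h_1:E_1\to E_0$. Then $\id-h_1\de_0$
takes values in $\ker(E_0\to M)=\de_1E_1$, so it equals $\de_1h_0$ for some
$h_0:E_0\to E_1$. Finally,
$$\de_1(h_0\de_1+\de_0h_1)=(\id-h_1\de_0)\de_1+Wh_1=\de_1,$$
and since $\de_1$ is injective, $h_0\de_1+\de_0h_1=\id$.
\end{proof}

\section{Equivalence with the singularity category}
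\label{equiv-sec}

By Lemmas \ref{exact-lem} and \ref{ker-lem}, the functor $\fC$ descends to
$\DMF(X,W)$. In this section we prove the following result, which is
\cite[Thm.\ 3.14]{PV} without the assumption of finite cohomological dimension.

\begin{thm}\label{main-thm}
Let $X$ be a smooth stack with the resolution property, and let $W\in H^0(X,L)$ be a
non-zero-divisor. Then $\fC$ induces an equivalence of triangulated categories
$$\overline{\fC}:\DMF(X,W)\to D_{\Sg}(X_0).$$
\end{thm}

We keep these assumptions until the end of the section. The theorem will be a formal
consequence of the following lifting property.

\begin{prop}\label{lift-prop}
For every matrix factorization $\bar E$ and every morphism $f:D\to\fC(\bar E)$ in
$D_{\Sg}(X_0)$ there exist a closed morphism $g:\bar F\to\bar E$ and an isomorphism
$\alpha:\fC(\bar F)\to D$ in $D_{\Sg}(X_0)$ such that $\fC(g)=f\alpha$.
\end{prop}

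The proof uses two lemmas. The first one deals with maps of sheaves.

\begin{lem}\label{sheaf-lem}
Let $\varphi:\MM\to\fC(\bar E)$ be a map of coherent sheaves on $X_0$, where
$\pd_A\MM\le1$. Then there exist a closed morphism $g:\bar F\to\bar E$ and an
isomorphism of sheaves $\fC(\bar F)\simeq\MM$ which identifies $\fC(g)$ with $\varphi$.
\end{lem}

\begin{proof}
Choose a vector bundle $F_0$ on $X$ surjecting onto the fibered product of sheaves
$\MM\times_{\fC(\bar E)}E_0$. We get a surjection $F_0\to\MM$ and a map
$g_0:F_0\to E_0$ covering $\varphi$. Since $\pd_A\MM\le1$, the sheaf
$F_1=\ker(F_0\to\MM)$ is a vector bundle. Let $\de_1:F_1\to F_0$ be the inclusion, and
let $\de_0:F_0\to F_1\ot L$ be the multiplication by $W$, which lands in $F_1\ot L$
because $W$ kills $\MM$. This defines $\bar F$ with $\fC(\bar F)\simeq\MM$. The
differentials of $\bar E$ have the same description once $E_1$ is identified with
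$\ker(E_0\to\fC(\bar E))$. Hence, $g_0$ and its restriction $g_1:F_1\to E_1$ form the
required closed morphism.
\end{proof}

For a complex $P$ of coherent sheaves on $X_0$ we define the {\it $n$-th syzygy} by
$$\Omega^nP=\coker(P^{-n-1}\to P^{-n}).$$
The projection $P^{-n}\to\Omega^nP$ gives a chain map $\eps_P:P\to(\Omega^nP)[n]$. Both
$\Omega^n$ and $\eps$ are functorial with respect to chain maps.

\begin{lem}\label{syz-lem}
Let $P$ be a bounded above complex of vector bundles on $X_0$ with $H^j(P)=0$ for
$j<-m$.

{\rm (i)} For $n\ge m$ the map $\eps_P:P\to(\Omega^nP)[n]$ is invertible in
$D_{\Sg}(X_0)$.

{\rm (ii)} For all sufficiently large $n$ one has $\pd_A\Omega^nP\le1$.
\end{lem}

\begin{proof}
(i) This map is the composition $P\to\sigma_{\le-n}P\to(\Omega^nP)[n]$. The first arrow
is a surjection whose kernel is a bounded complex of vector bundles, and the second is
a quasi-isomorphism.

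(ii) For $n\ge m$ we have an exact sequence
$$0\to\Omega^{n+1}P\to P^{-n}\to\Omega^nP\to0.$$
Since $P^{-n}|_U$ is a projective $A/(W)$-module, $\pd_AP^{-n}\le1$. So (F3) gives
$$\pd_A\Omega^{n+1}P\le\max(1,\ \pd_A\Omega^nP-1).$$
It remains to note that $\pd_A\Omega^mP$ is finite by (F2), because $A$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lift-prop}]
The assertion does not change if we precompose $f$ with an isomorphism in
$D_{\Sg}(X_0)$. Writing $f$ as a fraction $D\leftarrow D'\to R(\bar E)$, we can
therefore assume that it comes from $D^b(X_0)$. Writing it as a fraction once more, now
in the derived category, and applying (F1) on $X_0$ (which inherits the resolution
property from $X$), we can assume that it is a chain map
$$f:P\to R(\bar E),$$
where $P$ is a bounded above complex of vector bundles with bounded cohomology.

By the definition of $R$, for $n\ge0$ we have
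\begin{equation}\label{period-eq}
\Omega^{2n}R(\bar E)=\fC(\bar E)\ot L^{-n},
\end{equation}
functorially in $\bar E$. Choose $n\ge0$ so large that both parts of Lemma
\ref{syz-lem} apply to $\Omega^{2n}P$. Applying Lemma \ref{sheaf-lem} to the map of
sheaves
$$\Omega^{2n}(f)\ot L^n:\ \Omega^{2n}P\ot L^n\to\fC(\bar E)$$
we get a closed morphism $g:\bar F\to\bar E$. By \eqref{period-eq}, it comes with an
isomorphism $\Omega^{2n}R(\bar F)\simeq\Omega^{2n}P$ which identifies $\Omega^{2n}R(g)$
with $\Omega^{2n}(f)$. Thus, the functoriality of $\eps$ gives a commutative diagram of
complexes
\begin{equation}\label{main-diagram}
\begin{CD}
P @>{\eps_P}>> (\Omega^{2n}P)[2n] @<{\eps_{R(\bar F)}}<< R(\bar F)\\
@V{f}VV @VV{\Omega^{2n}(f)[2n]}V @VV{R(g)}V\\
R(\bar E) @>{\eps_{R(\bar E)}}>> (\Omega^{2n}R(\bar E))[2n]
@<{\eps_{R(\bar E)}}<< R(\bar E)
\end{CD}
\end{equation}
By Lemma \ref{syz-lem}(i), the horizontal arrows are invertible in $D_{\Sg}(X_0)$.
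Since the two bottom arrows coincide, the isomorphism
$\alpha=\eps_P^{-1}\eps_{R(\bar F)}$ satisfies $R(g)=f\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Proposition \ref{lift-prop} with $\bar E=0$ shows that $\overline{\fC}$ is essentially
surjective. Note also that if $q$ is a closed morphism and $\fC(q)$ is invertible in
$D_{\Sg}(X_0)$, then $q$ is invertible in $\DMF(X,W)$, since its cone lies in
$\ker(\fC)=\LHZ(X,W)$.

To see that $\overline{\fC}$ is full, take $f:\fC(\bar E)\to\fC(\bar E')$ and apply the
proposition to
$$(\id,f):\fC(\bar E)\to\fC(\bar E\oplus\bar E').$$
We get a closed morphism $(q,g):\bar F\to\bar E\oplus\bar E'$ with $\fC(q)=\alpha$
invertible and $\fC(g)=f\alpha$. Hence, $f=\overline{\fC}(gq^{-1})$.

To see that $\overline{\fC}$ is faithful, it is enough, by the calculus of fractions,
to show that a closed morphism $g:\bar E\to\bar E'$ with $\fC(g)=0$ in $D_{\Sg}(X_0)$
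vanishes in $\DMF(X,W)$. Include $g$ in an exact triangle
$$\bar K\xrightarrow{\kappa}\bar E\xrightarrow{g}\bar E'\to\bar K[1].$$
Since $\fC(g)=0$, the morphism $\fC(\kappa)$ has a section
$s:\fC(\bar E)\to\fC(\bar K)$. Applying the proposition to $s$ we get
$h:\bar F\to\bar K$ with $\fC(h)=s\alpha$, where $\alpha$ is invertible. Then
$\fC(\kappa h)=\alpha$, so $\kappa h$ is invertible in $\DMF(X,W)$. As $g\kappa h=0$,
we conclude that $g=0$ in $\DMF(X,W)$.
\end{proof}

\begin{rem}
The affine theorem \cite[Thm.\ 3.9]{Orlov}, which is an input in \cite{PV}, was not
used above and follows from our argument. Indeed, if $X$ is affine and $L$ is trivial,
then we can take $U=X$, and the proof of Lemma \ref{ker-lem} shows that $\LHZ(X,W)=0$.
\end{rem}

\begin{rem}
Here is a case of Theorem \ref{main-thm} not covered by \cite[Thm.\ 3.14]{PV}. Let $k$
have characteristic $p>0$, let $G=\mathbb{Z}/p$ act linearly on $\mathbb{A}^n$, and let
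$W$ be a nonzero invariant polynomial. The stack $X=[\mathbb{A}^n/G]$ is smooth. It has
the resolution property, since an equivariant coherent sheaf is generated by a
finite-dimensional $G$-stable space of sections. However, for the structure sheaf
$\OO_0$ of the origin we have $H^j(X,\OO_0)=H^j(G,k)\ne0$ for all $j\ge0$.
\end{rem}

\section{Singular ambient stacks}
\label{sing-sec}

Here we drop the assumption that $X$ is smooth. Let $i:X_0\to X$ be the embedding.
Since $A/(W)$ is a perfect $A$-module, the functor $i_*$ preserves perfect complexes.
Hence, it induces an exact functor
$$i_*:D_{\Sg}(X_0)\to D_{\Sg}(X).$$
For schemes, versions of the following result were obtained in
\cite[Thm.\ 3.4]{Orlov-na}, \cite{EP} and \cite[Thm.\ 6.3]{BW}.

\begin{thm}
Let $X$ be a stack with the resolution property, and let $W\in H^0(X,L)$ be a
non-zero-divisor. Then $\overline{\fC}$ is an equivalence between $\DMF(X,W)$ and the
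full subcategory $\ker(i_*)\subset D_{\Sg}(X_0)$.
\end{thm}

\begin{proof}
The resolution $E_1\to E_0$ of $i_*\fC(\bar E)$ shows that $\fC$ takes values in
$\ker(i_*)$. In Section \ref{equiv-sec} the smoothness of $X$ entered the proofs only
once, to ensure that $\pd_A\Omega^mP$ is finite in Lemma \ref{syz-lem}(ii). If $P$ lies
in $\ker(i_*)$, then so does $\Omega^mP\simeq P[-m]$, and the finiteness follows from
(F2). Thus, Proposition \ref{lift-prop} holds for all $D\in\ker(i_*)$, and the proof of
Theorem \ref{main-thm} applies with $\ker(i_*)$ in place of $D_{\Sg}(X_0)$.
\end{proof}

\end{document}
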